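\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\mathrm{d}x}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Sparse domination and convexity by sampling]{Sparse domination and
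convexity of Banach lattices: a proof by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"anninen and Lorist proved that a Banach lattice is $q$-convex for all $q<r$
if its lattice maximal operator has a sparse bound with exponent $r$. We obtain
this directly from one random test function, without the theory of upper
estimates. We also give a short proof of their converse theorem, without a
Calder\'on--Zygmund decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Since Lerner's proof of the $A_2$ theorem \cite{Le13}, pointwise bounds by
sparse operators have been a standard source of weighted inequalities. For
vector-valued operators, the strength of such a bound reflects the geometry of
the target space. Cruz-Uribe, Martell and P\'erez \cite{CMP12} treated the
$\ell^q$-valued maximal operator, and H\"anninen and Lorist \cite{HL19} found
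the critical exponent for general Banach lattices; see \cite{Lo21,LN22} for
later developments. The purpose of this note is to simplify the proofs in
\cite{HL19}.

Throughout, $E\neq\{0\}$ is a Banach lattice, $\mu$ is a locally finite Borel
measure on $\R^d$, and $\D$ denotes a finite family of cubes from a dyadic
system. We write $\ip{f}^\mu_Q=\mu(Q)^{-1}\int_Qf\dd\mu$; cubes of measure zero
are discarded. Two operators are to be compared:
\begin{itemize}
\item The \emph{lattice maximal operator} acts on locally integrable
$f\colon\R^d\to E$ by
\[
 \M^\mu_\D f=\sup_{Q\in\D}\ip{\abs f}^\mu_Q\ind_Q,
\]
with the lattice operations of $E$.
\item A family $\Sp\subseteq\D$ is \emph{sparse} if its cubes $S$ contain
pairwise disjoint measurable sets $G_S$ with $\mu(G_S)\geq\frac12\mu(S)$. Its
\emph{sparse operator} with exponent $r\in[1,\infty)$ acts on scalar functions
by
\[
 \A^\mu_{r,\Sp}g=\Bigl(\sum_{S\in\Sp}\bigl(\ip{\abs g}^\mu_S\bigr)^r
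 \ind_S\Bigr)^{1/r}.
\]
\end{itemize}
We say that \emph{domination holds with exponent $r$ and constant $C$} if every
$\D$ and every $f$ admit a sparse $\Sp\subseteq\D$ with
\begin{equation}\label{eq:dom}
 \nrm{\M^\mu_\D f}_E\leq C\,\A^\mu_{r,\Sp}(\nrm f_E)\qquad\mu\text{-a.e.}
\end{equation}
The lattice $E$ is \emph{$q$-convex with constant $K$} if, for all finite
sequences in $E$,
\[
 \nrm[\Big]{\Bigl(\sum_k\abs{e_k}^q\Bigr)^{1/q}}_E
 \leq K\Bigl(\sum_k\nrm{e_k}_E^q\Bigr)^{1/q}.
\]

The main theorem of H\"anninen and Lorist is the following, to which we add an
explicit constant. Here $\zeta(s)=\sum_{j\geq1}j^{-s}$.

\begin{theorem}[{\cite[Theorem 1.2]{HL19}}]\label{thm:main}
Suppose that $\mu(\R^d)=\infty$ and that domination holds with exponent
$r\in(1,\infty)$ and constant $C$. Then, for every $q\in[1,r)$, the lattice $E$
is $q$-convex with constant $8C\zeta(r/q)^{1/r}$.
\end{theorem}

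The original proof tests \eqref{eq:dom} on disjoint vectors. This gives an
upper $r$-estimate for $E$, and the passage from there to $q$-convexity is
supplied by \cite[Theorem 1.f.7]{LT79}, a result going back to Maurey
\cite{Ma74}. That passage is the substantial step. Its textbook proof uses
duality and a disjointification argument, and then two-sided estimates for
independent heavy-tailed random multipliers; see \cite[Section 1.f]{LT79}, and
\cite{GS26} for a recent account of the theory.

Our proof needs none of these. We draw the vectors at random and rescale the
$j$th draw to have norm $j^{-1/q}$. The sparse operator is then at most
$\zeta(r/q)^{1/r}$ for every outcome, while the expected maximal function
controls $(\sum_k\abs{e_k}^q)^{1/q}$ by a counting argument. The only result we
quote is the functional calculus that gives this expression its meaning.

We also reprove the converse, \cite[Theorem 1.3]{HL19}. It assumes the
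Hardy--Littlewood property (Definition \ref{def:HL}), and it uses $q$-convexity
only through the inequality
\begin{equation}\label{eq:sup}
 \nrm[\Big]{\sup_jv_j}_E\leq K\Bigl(\sum_j\nrm{v_j}_E^q\Bigr)^{1/q},
 \qquad v_1,\dots,v_N\geq0.
\end{equation}

\begin{theorem}\label{thm:converse}
Suppose that $E$ has the Hardy--Littlewood property with constant $H$, and let
$q\in[1,\infty)$. If $E$ is $q$-convex with constant $K$, or just satisfies
\eqref{eq:sup}, then for every $\mu$ domination holds with exponent $q$ and
constant $64HK$.
\end{theorem}

As $\A^\mu_{r,\Sp}$ decreases with $r$, the two theorems recover the critical
exponent.

\begin{corollary}[{\cite[Corollary 1.4]{HL19}}]
Suppose that $E$ has the Hardy--Littlewood property and $\mu(\R^d)=\infty$, and
let $q^*$ be the supremum of the $q\geq1$ for which $E$ is $q$-convex.
Domination holds with each exponent in $[1,q^*)$, and with none in
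$(q^*,\infty)$.
\end{corollary}

Section \ref{sec:prelim} collects the background. Theorem \ref{thm:main} is
proved in Section \ref{sec:main}. Theorem \ref{thm:converse} is proved
independently in Section \ref{sec:converse}, with the help of a known
transference principle whose proof is included in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We use Krivine's calculus in the following form \cite[Theorem 1.d.1]{LT79}.
Given $e_1,\dots,e_n\in E$, there is a unique linear lattice homomorphism from
the continuous, positively $1$-homogeneous functions on $\R^n$ into $E$ that
sends the $k$th coordinate function to $e_k$. This defines
$(\sum_k\abs{e_k}^q)^{1/q}$. Since the homomorphism preserves order, an
inequality between two such functions remains true when the real variables are
replaced by vectors of $E$. For instance,
$\sup_k\abs{e_k}\leq(\sum_k\abs{e_k}^q)^{1/q}$, so $q$-convexity implies
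\eqref{eq:sup}.

If $\mu(\R^d)=\infty$, then for every $N$ there are dyadic cubes
\begin{equation}\label{eq:chain}
 Q_1\supseteq\dots\supseteq Q_{N+1}\quad\text{with}\quad
 0<\mu(Q_{j+1})\leq\tfrac12\mu(Q_j).
\end{equation}
Indeed, $\R^d$ is the union of at most $2^d$ increasing sequences of dyadic
cubes (for the standard system, one in each orthant). Along one of them the
measures tend to infinity, and we pick the $Q_j$ from it.

The next notion, from \cite{GMT93}, plays no role in Theorem \ref{thm:main}.

\begin{definition}\label{def:HL}
The lattice $E$ has the \emph{Hardy--Littlewood property} with constant $H$ if
there is $p\in(1,\infty)$ such that
$\nrm{\M^{\dx}_\D f}_{L^p(\dx;E)}\leq H\nrm f_{L^p(\dx;E)}$ for all $\D$ and
all $f\in L^p(\dx;E)$.
\end{definition}

\section{Domination forces \texorpdfstring{$q$}{q}-convexity}\label{sec:main}

The lemma below is a finite form of the classical Borel--Cantelli link between
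the $q$th moment of a random variable and $\sup_jj^{-1/q}X_j$ for independent
copies $X_j$. Independent samples with the weights $j^{-1/q}$ were used in
Banach space theory by Pisier \cite{Pi83}; they imitate the series
representations of stable and max-stable laws \cite{LWZ81,dH84}. The idea of
comparing an $\ell^q$-sum with an expected maximum is already present in
\cite[Section 1.f]{LT79}, and the chain of cubes on which we test is that of
\cite{HL19}. The saving comes from randomizing which vector is used rather than
its size, so that the upper bound requires no probabilistic estimate.

\begin{lemma}\label{lem:sample}
Let $q\in[1,\infty)$, let $p_1,\dots,p_n>0$ have sum $1$, and fix an integer
$N\geq2/\min_kp_k$. Let $\kappa_1,\dots,\kappa_N$ be independent random indices
with $\Prob(\kappa_j=k)=p_k$. Then, for all $e_1,\dots,e_n\in E$,
\[
 \Bigl(\sum_{k=1}^n\abs{e_k}^q\Bigr)^{1/q}
 \leq4\,\Ex\sup_{1\leq j\leq N}\frac{\abs{e_{\kappa_j}}}{(jp_{\kappa_j})^{1/q}}.
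\]
\end{lemma}

\begin{proof}
The expectation is a finite sum, so by Krivine's calculus we may take the $e_k$
real, and by homogeneity we may assume $\sum_k\abs{e_k}^q=2$. Then
$a_k:=\abs{e_k}^q/p_k\leq N$, whence
\[
 \sum_{j=1}^N\Prob(a_{\kappa_j}\geq j)=\sum_{k=1}^np_k\lfloor a_k\rfloor
 \geq\sum_{k=1}^np_k(a_k-1)=1.
\]
The events $\{a_{\kappa_j}\geq j\}$ are independent, so at least one occurs
with probability at least $1-\exp(-1)>\frac12$. When one does, the supremum is
at least $1$. Thus the right-hand side is at least $2\geq2^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e_1,\dots,e_n\in E$ be nonzero with $\sum_k\nrm{e_k}_E^q=1$. Take $N$ and
$\kappa_j$ as in the lemma with $p_k=\nrm{e_k}_E^q$, and cubes as in
\eqref{eq:chain}. For each outcome of the indices, put
\[
 v_j=j^{-1/q}\frac{\abs{e_{\kappa_j}}}{\nrm{e_{\kappa_j}}_E},\qquad
 f=\sum_{j=1}^Nv_j\ind_{Q_j\setminus Q_{j+1}},\qquad
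 \D=\{Q_1,\dots,Q_N\}.
\]
Then $\ip f^\mu_{Q_j}\geq\frac12v_j$, and $\nrm f_E\leq j^{-1/q}$ on $Q_j$.
Since $\mu(Q_N)>0$, there is a point $x\in Q_N$ at which \eqref{eq:dom} holds.
Whatever the family $\Sp\subseteq\D$ is, we get
\begin{equation}\label{eq:test}
 \nrm[\Big]{\sup_jv_j}_E\leq2\nrm{\M^\mu_\D f(x)}_E
 \leq2C\Bigl(\sum_{j=1}^Nj^{-r/q}\Bigr)^{1/r}\leq2C\zeta(r/q)^{1/r}.
\end{equation}
By Lemma \ref{lem:sample} and the triangle inequality,
\[
 \nrm[\Big]{\Bigl(\sum_k\abs{e_k}^q\Bigr)^{1/q}}_E
 \leq4\,\Ex\nrm[\Big]{\sup_jv_j}_E\leq8C\zeta(r/q)^{1/r}.\qedhere
\]
\end{proof}

\section{Domination from \texorpdfstring{$q$}{q}-convexity}\label{sec:converse}

The proof for $\ell^q$ in \cite{CMP12} rests on Lerner's median oscillation
decomposition. The proof in \cite{HL19} has three parts: transference of the
$L^p$-bound to general measures, a weak $L^1$-bound obtained from a
non-doubling Calder\'on--Zygmund decomposition, and a stopping construction.
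The multilinear extension in \cite{LN22} also passes through a decomposition of
this type.

We follow the outline of \cite{HL19}, but observe that the second part is
almost free once the first is available: \emph{$f$ can be made bounded by
absorbing its norm into the measure}. Rewriting averages with respect to a new
measure is a familiar device in weighted theory; see for example \cite{Le08}.
We write $\D(S)=\{Q\in\D:Q\subseteq S\}$.

\begin{lemma}\label{lem:local}
Suppose that $E$ has the Hardy--Littlewood property with constant $H$. For
locally integrable $f\colon\R^d\to E$ and $S\in\D$, the set
\[
 G_S=\bigl\{x\in S:\nrm{\M^\mu_{\D(S)}f(x)}_E\leq64H\ip{\nrm f_E}^\mu_S\bigr\}
\]
satisfies $\mu(G_S)\geq\frac12\mu(S)$.
\end{lemma}

\begin{proof}
If $\ip{\nrm f_E}^\mu_S=0$, then $G_S=S$. Otherwise normalize this average to
be $1$, and set $w=1+\nrm f_E$, $\mathrm{d}\nu=w\dd\mu$ and $h=\abs f/w$. Then
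$\mu\leq\nu$, $\nu(S)=2\mu(S)$ and $\nrm h_E\leq1$. From
$\ip{\abs f}^\mu_Q=\ip w^\mu_Q\ip h^\nu_Q$ we obtain
\[
 \nrm{\M^\mu_{\D(S)}f}_E\leq
 \Bigl(\max_{Q\in\D(S)}\ip w^\mu_Q\ind_Q\Bigr)\,\nrm{\M^\nu_{\D(S)}h}_E.
\]
The first factor exceeds $8$ on a set of $\mu$-measure at most $\nu(S)/8$, as
one sees by summing over the maximal cubes with $\nu(Q)>8\mu(Q)$. By
Proposition \ref{prop:transfer} and Chebyshev's inequality, the second exceeds
$8H$ on a set of $\nu$-measure at most $8^{-p}\nu(S)\leq\nu(S)/8$. Hence
$\mu(S\setminus G_S)\leq\nu(S)/4=\mu(S)/2$.
\end{proof}

The stopping construction of \cite{HL19} can be phrased as a Vitali-type
selection; a different greedy selection of sparse families appears in
\cite[Section 1]{CLR26}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Run through $\D$ in order of non-increasing side length, and select a cube if
it misses $G_S$ for every previously selected $S$. The sets $G_S$ of the
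selected cubes are pairwise disjoint, so these cubes form a sparse family
$\Sp$. Every $Q\in\D$ meets $G_S$ for some $S\in\Sp$ containing $Q$, where
$S=Q$ if $Q$ was selected. Therefore
$\M^\mu_\D f(x)=\sup_{S\in\Sp,\,S\ni x}v_S(x)$, where
\[
 v_S(x)=\sup\bigl\{\ip{\abs f}^\mu_Q:Q\in\D(S),\ x\in Q,\
 Q\cap G_S\neq\emptyset\bigr\}.
\]
The cubes in this supremum are nested, so they have a common point $y\in G_S$.
It follows that
\[
 \nrm{v_S(x)}_E\leq\nrm{\M^\mu_{\D(S)}f(y)}_E\leq64H\ip{\nrm f_E}^\mu_S,
\]
and \eqref{eq:sup} finishes the proof.
\end{proof}

\begin{remark}
The test \eqref{eq:test} works for any positive vectors $v_j$ listed in order
of non-increasing norm, and gives \eqref{eq:sup} with $q=r$ and $K=2C$. So, if
$E$ has the Hardy--Littlewood property and $\mu(\R^d)=\infty$, domination with
exponent $q$ is \emph{equivalent} to \eqref{eq:sup}.

It is asked in \cite{HL19}, after Corollary 1.4, whether domination with
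exponent $q^*$ implies $q^*$-convexity. It does not. As recalled there, the
Lorentz space $E=L^{q,s}(\R)$ with $1<q<s<\infty$ has the Hardy--Littlewood
property and has $q^*=q$, but is not $q$-convex. Yet it satisfies
\eqref{eq:sup}. Indeed, $\nrm v_E^q$ is comparable to the norm of
$t\mapsto t^q\abs{\{\abs v>t\}}$ in $L^{s/q}((0,\infty),\mathrm{d}t/t)$, and
$\abs{\{\sup_jv_j>t\}}\leq\sum_j\abs{\{v_j>t\}}$, so Minkowski's inequality
applies.
\end{remark}

\appendix

\section{From Lebesgue measure to other measures}\label{sec:app}

The Hardy--Littlewood property is known to give bounds that are uniform over
all measures \cite[Appendix A.2]{Ha17}. We prove the case needed in Lemma
\ref{lem:local} by the standard method of simulating a finite martingale with a
dyadic one.

\begin{proposition}\label{prop:transfer}
Let $p$ and $H$ be as in Definition \ref{def:HL}, let $\nu$ be a locally finite
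Borel measure, and let $S\in\D$. If $h\colon\R^d\to E$ is strongly measurable,
$h\geq0$ and $\nrm h_E\leq1$, then
\[
 \int_S\nrm{\M^\nu_{\D(S)}h}_E^p\dd\nu\leq H^p\nu(S).
\]
\end{proposition}

\begin{proof}
Discard all $\nu$-null cubes, and form a finite tree with root $S$ as follows.
The children of $Q\in\D(S)$ are the maximal cubes of $\D$ strictly inside $Q$,
together with a leaf representing the rest of $Q$, if that set is not null.
Give each edge the probability $\nu(\text{child})/\nu(\text{parent})$ and each
leaf $L$ the vector $h_L=\ip h^\nu_L$. Let $m_Q$ be the expected leaf vector
reached by the random walk down the tree from $Q$. Then $m_Q=\ip h^\nu_Q$, and
the claim says that the walk from $S$ satisfies
\[
 \Phi:=\Ex\nrm[\Big]{\sup_{Q\in\D(S)\text{ visited}}m_Q}_E^p\leq H^p.
\]
With the leaf vectors held fixed, $m_Q$ and $\Phi$ are continuous functions of
the edge probabilities. We may thus assume that these are all multiples of
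$2^{-dk}$ for some $k\geq1$.

Label a dyadic cube $I_0$ by $S$. Whenever a cube carries a label $Q\in\D(S)$,
split it into $2^{dk}$ equal dyadic subcubes and label them by the children of
$Q$, in the proportions given by the edge probabilities. Let $g=h_L$ on the
cubes labelled by a leaf $L$, and $g=0$ outside $I_0$. The labels of the cubes
containing a uniformly distributed point of $I_0$ perform the random walk, and
$\ip g^{\dx}_I=m_Q$ if $I$ has label $Q$. If $\D'$ is the finite family of
cubes with labels in $\D(S)$, then
\[
 \Phi=\frac1{\abs{I_0}}\int_{I_0}\nrm{\M^{\dx}_{\D'}g}_E^p\dd x
 \leq\frac{H^p}{\abs{I_0}}\int_{I_0}\nrm g_E^p\dd x\leq H^p.\qedhere
\]
\end{proof}

\end{document}
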